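\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\ket#1{|#1\rangle}
\def\proj#1{|#1\rangle\langle #1|}
\def\Tr{\operatorname{Tr}}
\def\cH{{\mathcal H}}
\def\cE{{\mathcal E}}
\def\F{{\mathbb F}}

\begin{document}
\title{The Exact Relaxation Rate of a Fully Connected CNOT Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A network of qubits that interact through randomly chosen CNOT gates is one
of the simplest models of quantum equilibration. Its asymptotic states are
known, but its relaxation rate has only been fitted numerically or bounded up
to constant factors. We determine this rate for the fully connected network
with equal weights. For every number $N$ of qubits, the spectral gap of the
channel, of all its higher moments and of the random walk on the whole CNOT
group is the same number, which we express through the lowest eigenvalues of
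two explicit tridiagonal matrices of size $N-1$. It equals
$1/N-2/N^2+O(N^{-3})$. For an arbitrary directed network with arbitrary
weights, we show that the gap agrees with the weight of the minimum cut up to
universal factors. All results are analytic.
\end{abstract}

\maketitle

\section{Introduction}

A quantum network can be pictured as a graph with a qubit at each vertex and
a possible interaction on each link. If one link at a time is activated at
random, the averaged evolution is a random unitary channel, and its iteration
drives the network towards a space of attractors. For CNOT interactions this
space was found by Novotn\'y, Alber and Jex \cite{NAJ}. The time needed to
reach it is harder to obtain, because it is set by one eigenvalue of an
exponentially large matrix.

Novotn\'y, Mariano, Pascazio, Scardicchio and Jex \cite{source} studied this
eigenvalue for the fully connected network. On numerical evidence, they
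assumed that the channel $\Phi$ has the same subleading eigenvalue as a
smaller operator $\phi$, the average of the gates. They bounded the gap of
$\phi$ from below by the smallest link probability, which is $1/[N(N-1)]$ for
$N$ qubits and equal weights. Their data for $N\le15$ suggested a gap close
to $0.704/N$, and one close to $0.301/N^{3/2}$ on the circle.

The model is also known in probability theory, as the transvection walk on
invertible binary matrices. Diaconis and Saloff-Coste \cite{DSC} bounded its
gap from below by a multiple of $N^{-2}$. Kassabov's work on Kazhdan
constants \cite{Kas,Kas2} gives the correct order $1/N$; the explicit bound
used in Ref.~\cite{BH} is $1/[4(31\sqrt N+700)^2]$. Mixing times have been
studied for the Markov chain $\phi$ \cite{CG,BP} and for the matrix walk and
its projections \cite{BH,PS,BO}. For other gate sets, gaps that are uniform in
the order of the moment were obtained by Baer and Haah \cite{BaerHaah},
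following Ref.~\cite{Chen}. Dong and Fan \cite{DF} computed several of them
exactly, and identified the slowest mode of the fully connected real Clifford
circuit for $N\ge144$. To our knowledge, the leading constant of the CNOT gap
has not been determined, and the assumption of Ref.~\cite{source} has not
been proved.

Here we settle both questions for equal weights. For every $N$, no
representation of the CNOT group has a smaller gap than $\phi$. This is an
analogue, for CNOT gates on the complete graph, of Aldous' spectral gap
property for transpositions \cite{CLR}. We then compute the common gap, whose
leading constant turns out to be $1$. The same tools give the order of the
gap on every weighted directed graph.

The plan is the following. Section~\ref{sec:setup} fixes the notation and
states the results. Two observations in Sec.~\ref{sec:obs} relate a network
to the one with a qubit removed, and Sec.~\ref{sec:ex} applies them to three
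qubits. The fully connected network is solved in Sec.~\ref{sec:reduced}.
Section~\ref{sec:general} treats general networks and revisits the published
fits, and Sec.~\ref{sec:concl} concludes.

\section{Formulating the problem}
\label{sec:setup}

Let $\cH=(\mathbb C^2)^{\otimes N}$, with basis labeled by $x\in\F_2^N$. The
gate $U_{ij}$, with control $i$ and target $j$, replaces $x_j$ by $x_j+x_i$.
Given probabilities $p_{ij}$ on the ordered pairs, we consider
\begin{equation}
\Phi(\rho)=\sum_{i\ne j}p_{ij}U_{ij}\rho\,U_{ij},\qquad
\phi=\sum_{i\ne j}p_{ij}U_{ij}.
\end{equation}
The gates are involutions and generate the group $G_N=GL_N(\F_2)$, so
$\sum p_{ij}U_{ij}$ is a Hermitian operator in any unitary representation of
$G_N$. On $\cH$ it is $\phi$, on $\cH^{\otimes2}$ it is $\Phi$, and on
$\cH^{\otimes 2t}$ it is the channel acting on $t$ copies of the network. In
the regular representation it is the transition matrix $W$ of the random walk
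on the group.

In each case we restrict the operator to the orthogonal complement of the
$G_N$-invariant vectors. There we write $1-\gamma$ for its largest eigenvalue
and $\beta_*$ for its norm. Thus $\gamma$ is the gap, and $\beta_*$ is the
optimal factor by which one step contracts the distance from the invariant
subspace.

The space $\cH$ contains the invariant vectors $\ket{0}^{\otimes N}$ and
$\ket{+}^{\otimes N}$. Their orthogonal complement $V_N$ is irreducible,
because $G_N$ is doubly transitive on nonzero strings. Every tensor power of
$\cH$ contains $V_N$, and the regular representation contains every
irreducible one. Therefore
\begin{equation}
\gamma_W\le\gamma_\Phi\le\gamma_\phi, \label{order}
\end{equation}
and the gap for $t$ copies also lies between $\gamma_W$ and $\gamma_\phi$.

We call an irreducible representation \emph{higher} if it is neither trivial
nor equivalent to $V_N$. Define
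\begin{equation}
H_N=\sum_{i\ne j}(1-U_{ij}),
\end{equation}
let $\lambda_N$ be its lowest eigenvalue on $V_N$, and let $\nu_N$ be its
lowest eigenvalue over all higher representations. Throughout, $n=N-1$.
Finally, let $s_N$ and $t_N$ be the lowest eigenvalues of the symmetric
tridiagonal $n\times n$ matrices
\begin{equation}
\begin{aligned}
S_{kk}&=nk, & S_{k,k+1}&=-\sqrt{k^3(n-k)},\\
T_{kk}&=(n+2)k,\quad & T_{k,k+1}&=-\sqrt{k(k+1)^2(n-k)}.
\end{aligned}\label{ST}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} {\it For every $N\ge2$ one has
$\nu_N>\lambda_N$ and $\nu_N>N-3$. For equal weights $p_{ij}=1/[N(N-1)]$,
\begin{equation}
\gamma_W=\gamma_\Phi=\gamma_\phi=\frac{\lambda_N}{N(N-1)},\qquad
\lambda_N=\min(s_N,t_N), \label{main}
\end{equation}
and for $N\ge4$ all three operators have $\beta_*=1-\gamma_\phi$. Moreover
$\lambda_N\ge\max(N/2,N-5)$ for all $N$, $\lambda_N=t_N\le N-3$ for $N\ge9$,
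and $\lambda_N=N-3+O(1/N)$. In particular}
\begin{equation}
\gamma_\Phi=\frac1N-\frac2{N^2}+O(N^{-3}). \label{asym}
\end{equation}

\noindent\textbf{Theorem 2.} {\it Let $N\ge3$, let the $p_{ij}\ge0$ be
arbitrary probabilities, and let
\begin{equation}
\kappa=\min_{\emptyset\ne\Omega\subsetneq\{1,\dots,N\}}\
\sum_{i\in\Omega,\ j\notin\Omega}p_{ij}
\end{equation}
be the minimum directed cut. Then
\begin{equation}
\frac{\kappa}{1400}\le\gamma_W\le\gamma_\Phi\le\gamma_\phi\le
\frac{2^N-1}{2^N-2}\,\kappa, \label{cut}
\end{equation}
and $1-\beta_*\ge\gamma_W/4$ in every representation.}

\section{Two preliminary observations}
\label{sec:obs}

Single out qubit $N$. The gates $U_{Nj}$ that it controls generate an abelian
group $R\cong\F_2^n$, and the gates $U_{jN}$ that target it generate another
such group $C$. In a given unitary representation, let $P$ and $Q$ be the
averages over $R$ and $C$. These are the orthogonal projectors on the vectors
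fixed by the two groups. The group $G_n$ of the first $n$ qubits normalizes
$R$ and $C$, so it commutes with $P$ and $Q$.

\subsection{An operator inequality}

The first observation is that, in every representation,
\begin{equation}
H_N\ \ge\ N-\tfrac12\,(N-H_n)(P+Q). \label{key}
\end{equation}
To prove it we diagonalize $R$, as is done in proofs of relative property (T)
\cite{Shalom,Kas}. Write $v=\sum_\xi v_\xi$, where $\xi\in\F_2^n$ and
$U_{Nj}v_\xi=(-1)^{\xi_j}v_\xi$, so that $v_0=Pv$. The operator
$K_R=\sum_j(1-U_{Nj})$ multiplies $v_\xi$ by $2k$, where $k$ is the Hamming
weight of $\xi$.

For $i,j\le n$ we have $U_{ij}U_{Ni}U_{ij}=U_{Ni}U_{Nj}$, and $U_{ij}$
commutes with the other generators of $R$. Hence $U_{ij}$ maps the eigenspace
$\xi$ onto the eigenspace $\xi'$ in which $\xi_i$ is replaced by
$\xi_i+\xi_j$. It follows that
\begin{equation}
\langle v,(1-U_{ij})v\rangle=\tfrac12\|v-U_{ij}v\|^2\ge
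\sum_{\{\xi,\xi'\}}\big(\|v_\xi\|-\|v_{\xi'}\|\big)^2, \label{norms}
\end{equation}
where the sum runs over the unordered pairs exchanged by the gate. For a pair
with weights $k$ and $k+1$ we use $(a-b)^2\ge(1-r)a^2+(1-1/r)b^2$ with
$r=(k+1)/(n-k)$. A weight $k\ge1$ is raised by $k(n-k)$ gates and lowered by
$k(k-1)$ gates. In the resulting lower bound on
$\langle v,(H_n+2K_R)v\rangle$, the coefficient of $\|v_\xi\|^2$ is therefore
\begin{equation}
k(n-2k-1)+(k-1)(2k-n-1)+4k=N .
\end{equation}
For $k=n$ the first term, which is negative, is absent, and the coefficient
is larger. Since $P$ commutes with $H_n$ and $K_R$, and $K_RP=0$, we obtain
\begin{equation}
H_n+2K_R\ge N(1-P)+H_nP .
\end{equation}
The automorphism $g\mapsto(g^{-1})^{\mathsf T}$ exchanges controls and
targets. It gives the same inequality for $K_C=\sum_j(1-U_{jN})$ and $Q$. As
$H_N=H_n+K_R+K_C$, the average of the two inequalities is Eq.~(\ref{key}).

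\subsection{The angle between the two projectors}

Any two orthogonal projectors satisfy $P+Q\le1+\|X\|^{1/2}$, where $X=PQP$.
The second observation controls $X$. For every $N\ge2$:
\begin{itemize}
\item[(a)] On $V_N$ one has $X\le1/2$. The vectors of $V_N$ fixed by $G_nR$
form a line, on which $X=2^{-N}$.
\item[(b)] A higher representation has no nonzero vector fixed by $G_nR$, and
none fixed by $G_nC$.
\item[(c)] In a higher representation $X\le1/4$. For $N\ge3$ one also has
$X\le2^{-n}$ on the $G_n$-isotypic component of type $V_n$.
\end{itemize}

For (a), we separate the last qubit in $\cH$ and write
\begin{equation}
P=1\otimes\proj0+\proj+^{\otimes n}\otimes\proj1,\qquad
Q=1\otimes\proj++\proj0^{\otimes n}\otimes\proj- .
\end{equation}
On $V_n\otimes\mathbb C^2$ only the first terms survive, and $X=P/2$. The
complementary subspace has dimension four and consists of the vectors fixed
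by $G_n$. There $P$ has rank three and $\Tr PQ=2+2^{-N}$. The two
$G_N$-invariant vectors have $X=1$, so the third eigenvalue is $2^{-N}$.

For (b), note that $G_nC$ is the stabilizer of a nonzero string and $G_nR$ is
the stabilizer of a nonzero linear functional. The two corresponding
permutation representations are related by the Fourier transform on $\F_2^N$,
and each is the sum of $V_N$ and the trivial representation. Frobenius
reciprocity gives (b).

We prove (c) by induction, adapting the way Okounkov and Vershik treat
Jucys--Murphy elements \cite{OV}. The group $G_2$ is the permutation group of
three objects. Its only higher representation is the sign, where $P=0$. Now
let $N\ge3$ and fix a higher representation. Let $P'$, $Q'$ and $X'=P'Q'P'$
be the operators built in the same way inside $G_n$, by singling out qubit
$n$. They commute with $P$ and $Q$. Let $\cE$ be the range of $E=PP'$, and
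put
\begin{equation}
b=\tfrac12(1+U_{Nn}),\quad \bar b=\tfrac12(1+U_{nN}),\quad
\tau=U_{Nn}U_{nN}U_{Nn},\quad Y=E\tau E .
\end{equation}
Here $\tau$ swaps the last two qubits. We have $E=Fb$, where $F$ is the
average over the group generated by $U_{nj}$ and $U_{Nj}$ with $j<n$. The
projector $F$ commutes with the copy of $G_2$ acting on the last two qubits,
so $Y=Fb\tau b$. On the range of $b$, the operator $b\tau b$ equals $1$ in
the trivial representation of $G_2$ and $-1/2$ in the two-dimensional one.
Thus $Y$ has only the eigenvalues $1$ and $-1/2$ on $\cE$, and
$Y^{-1}=2Y-1$ there. From $Y=E\bar b\tau=\tau\bar bE$ and
$\bar b\,(\tau Q'\tau)\,\bar b=Q$ we get
\begin{equation}
X=YX'Y\qquad\text{on }\cE. \label{JM}
\end{equation}

Since $X$ commutes with $G_n$, the range of $P$ splits into $G_n$-irreducible
subspaces $\sigma$, on each of which $X$ is a scalar $\mu$. By (b), no
$\sigma$ is trivial. By (a) and the induction hypothesis, it follows that
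$X'\le1/2$ on $\cE$. Three cases remain.

First, let $\sigma\cong V_n$. The vectors of $\cE$ fixed by $G_{n-1}$ form a
subspace $\cE_0$ that is invariant under $Y$. By (a) and (b) applied to
$G_n$, this subspace lies in the component of type $V_n$, meets $\sigma$ in a
line, and carries $X'=2^{-n}$. Equation~(\ref{JM}) gives
\begin{equation}
X=2^{-n}Y^2\qquad\text{on }\cE_0, \label{E0}
\end{equation}
so $\mu\le2^{-n}\le1/4$.

Second, let $\sigma$ be higher with $P'\sigma\ne0$. Choose an eigenvector
$v\in P'\sigma$ of $X'$. Its eigenvalue $\mu'$ is at most $1/4$ by induction.
Equation~(\ref{JM}) can be written as $X'Y=(2Y-1)X$, whence
\begin{equation}
(X'-2\mu)\,Yv=-\mu v .
\end{equation}
If $2\mu$ is an eigenvalue of $X'$ on $\cE$, then $\mu\le1/4$. Otherwise we
may invert $X'-2\mu$, and find that $Yv$ is a multiple of $v$. Then
Eq.~(\ref{JM}) gives $\mu\le\mu'\le1/4$.

Third, let $P'\sigma=0$. We have $X=2^{-n}\sum_{g\in C}PgP$, and every
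$g\ne1$ in $C$ is conjugate to $U_{nN}$ under $G_n$. Moreover
$PU_{nN}P=P\tau P=P\tau PP'$, because $\tau P'\tau$ is an average over a
subgroup of $R$. All terms with $g\ne1$ thus vanish on $\sigma$, and
$\mu=2^{-n}\le1/4$. This proves (c).

\subsection{A recursion}

We apply Eq.~(\ref{key}) in a higher representation. Its right-hand side
preserves the $G_n$-isotypic components. On the trivial component $P=Q=0$, by
(b). On the component of type $V_n$ we have $H_n\ge\lambda_n$ and
$P+Q\le1+2^{-n/2}$. On all others $H_n\ge\nu_n$ and $P+Q\le3/2$. Recall that
$H_n$ commutes with $P+Q\ge0$. In terms of the deficits
\begin{equation}
d_N=N-\lambda_N,\qquad \delta_N=N-\nu_N,
\end{equation}
we obtain, for $N\ge3$,
\begin{equation}
\delta_N\le\max\Big\{0,\ \frac34\,(1+\delta_{n}),\
\frac{1+2^{-n/2}}2\,(1+d_{n})\Big\}. \label{rec}
\end{equation}
The map $\delta\mapsto\frac34(1+\delta)$ has the fixed point $3$. So the
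$\delta_N$ stay below $3$ as long as the $d_N$ stay slightly below $5$. We
shall see that they do, and that $d_N\ge3$ from $N=9$ on.

\section{An example}
\label{sec:ex}

For two qubits, $H_2$ has the eigenvalues $1$ and $3$ on $V_2$, and equals
$4$ in the sign representation. Thus $\lambda_2=1<\nu_2=4$.

For three qubits the recursion can be sharpened. A vector of $\cE$ with $Y=1$
is fixed by $U_{21}$, $U_{31}$, $U_{32}$ and $\tau$. These generate the
stabilizer of the string $100$, which is conjugate to $G_2C$. By (b), a
higher representation has no such vector. Hence $Y=-1/2$, and Eq.~(\ref{E0})
gives $X\le1/16$ on the component of type $V_2$. On that component
$3-H_2\le2$ and $P+Q\le5/4$, while on the sign component $3-H_2<0$.
Equation~(\ref{key}) yields
\begin{equation}
\delta_3\le5/4. \label{three}
\end{equation}
The matrices (\ref{ST}) have $s_3=3-\sqrt2$ and $t_3=6-2\sqrt2$. As shown in
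the next section, this means $\lambda_3=3-\sqrt2<7/4\le\nu_3$. The gap of the
walk on all $168$ three-qubit CNOT circuits is therefore $(3-\sqrt2)/6$.

\section{The reduced problem and some bounds}
\label{sec:reduced}

\subsection{Two tridiagonal matrices}

We now study $H_N$ on $\cH$. As usual for all-to-all circuits \cite{BV}, we
exploit its invariance under permutations of the qubits. Let $\ket k$ be the
normalized symmetric state with $k$ excitations. On the symmetric subspace,
\begin{equation}
H_N=\sum_{k=1}^{n}\proj{\chi_k},\qquad
\ket{\chi_k}=\sqrt{k(N-k)}\,\ket k-\sqrt{k(k+1)}\,\ket{k+1}.
\end{equation}
The vectors $\ket{\chi_k}$ are linearly independent and their Gram matrix is
$T$. The nonzero eigenvalues on this subspace are thus those of $T$.

An eigenspace that is not contained in the symmetric subspace includes a
vector that is antisymmetric in some pair of qubits. Such a vector is a
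singlet times a state of the other $N-2$ qubits, and it lies in $V_N$. Put
$A=\sum_i\proj1_i$ and $B=\sum_i\proj-_i$. We have
$1-U_{ij}=2\proj1_i\proj-_j$, and on a singlet $A=B=H_2=1$. So $H_N$ acts on
the other qubits as
\begin{equation}
H_{N-2}+2A+2B+1. \label{singlet}
\end{equation}
In the computational basis this matrix is irreducible and has nonpositive
off-diagonal entries. By the Perron--Frobenius theorem its ground state is
symmetric. On the states $\ket{k-1}$, $1\le k\le n$, it is the matrix $S$.
This proves $\lambda_N=\min(s_N,t_N)$.

Our lower bounds all come from one standard inequality. Let $J$ be an
$n\times n$ symmetric tridiagonal matrix with $J_{kk}=a_k$ and
$J_{k,k+1}=-\sqrt{o_k}$. For positive numbers $q_k$ one has
$2\sqrt{o_k}\,y_ky_{k+1}\le(o_k/q_k)y_k^2+q_ky_{k+1}^2$, and hence
\begin{equation}
J\ge\operatorname{diag}\,(a_k-q_{k-1}-o_k/q_k). \label{barta}
\end{equation}
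Here $q_0=0$, and the last term is absent for $k=n$, where we set $o_n=0$. In
particular $J\ge\lambda$ whenever
\begin{equation}
Z_k:=q_k(a_k-\lambda-q_{k-1})-o_k\ge0\qquad(1\le k\le n). \label{Z}
\end{equation}

\subsection{Bounds suited to small networks}

It helps to use the nonorthogonal vectors $u=\ket0$ and $w=\ket0+\ket1$. This
change of basis is a form of the duality between annihilating branching
processes and the biased voter model \cite{SL}. If symmetric states of $m$
qubits are identified with homogeneous polynomials in $u$ and $w$, then
\begin{equation}
H_m=(w-u)(2u-w)\,\partial_u\partial_w,\quad A=(w-u)\,\partial_w,\quad
2B=(2u-w)\,\partial_u .
\end{equation}
Indeed, $H_2$ annihilates $u\otimes u$ and $w\otimes w$, and maps
$u\otimes w$ to $(2u-w)\otimes(w-u)$. These operators are tridiagonal in the
monomial basis, and a diagonal similarity makes the matrices symmetric.

For $H_N$, taken modulo $u^N$ and $w^N$, the result has $a_k=3D_k$ and
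$o_k=2D_kD_{k+1}$, with $D_k=k(N-k)$. With $q_k=2k(n-k)$, Eq.~(\ref{barta})
bounds it from below by $\operatorname{diag}(N-k)$. By the symmetry
$k\to N-k$ it is also bounded from below by $\operatorname{diag}(k)$.
Averaging the two bounds gives $t_N\ge N/2$.

For the operator (\ref{singlet}), the result has $a_k=3(k-1)(n-k)+2N-3$ and
$o_k=2k^2(n-k)^2$. Its quadratic form is
\begin{equation}
\frac N2\sum_{k=1}^ny_k^2+\sum_{k=1}^{n-1}k(n-k)
\Big(\frac32y_k^2+\frac32y_{k+1}^2-2\sqrt2\,y_ky_{k+1}\Big).
\end{equation}
Each bracket is nonnegative, so $s_N\ge N/2$. The trial vector $y_k=1$ bounds
$s_N$ from above. Altogether,
\begin{equation}
\frac N2-(3-2\sqrt2)\,\frac{N(N-2)}6\ \le\ d_N\ \le\ \frac N2 .\label{small}
\end{equation}

\subsection{Bounds suited to large networks}

We return to the matrices (\ref{ST}) and show that
\begin{equation}
s_N\ge N-3,\qquad
t_N\ge\begin{cases}N-4.8,&N\le13,\\ N-4.95,&N\ge14.\end{cases}\label{large}
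\end{equation}
For $S$, take $\lambda=n-2$. The choice $q_k=k^2+k+2$ gives $Z_1=9-n$ and
$Z_k=(n-k)(k-2)$ for $k\ge2$, which settles $n\le9$. For $T$, take
$\lambda=n-c$ and define $\bar q_k=(k+1)(k+2)+c$. If $q_{k-1}=\bar q_{k-1}$
and $q_k=\bar q_k$, then
\begin{equation}
Z_k=(n-k)\,[(c-2)k-c-2], \label{tail}
\end{equation}
which is nonnegative for $k\ge4$ when $c\ge3.8$.

In the remaining cases only the first few $q_k$ have to be changed.
Table~\ref{tab:q} lists a valid choice and the resulting $Z_k$. Every
quadratic in the table has negative discriminant, and every linear entry is
nonnegative in the stated range. This proves Eq.~(\ref{large}).

\begin{table}[h]
\caption{Values of $q_k$ for the criterion (\ref{Z}). All decimals are exact.
From the last row of each block onwards, $q_k=k^2+k+2$ for $S$ and
$q_k=\bar q_k$ for $T$.}
\label{tab:q}
\begin{tabular}{l@{\qquad}c@{\qquad}l@{\qquad}l}
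\hline\hline
Case & $k$ & $q_k$ & $Z_k$\\ \hline
$S$, $n\ge10$ & 1 & $0.5(n-1)$ & $0$\\
 & 2 & $0.3n+6$ & $0.15n^2-4.25n+31$\\
 & 3 & $0.1n+13.7$ & $0.17n^2-4.11n+26.2$\\
 & 4 & $22.2$ & $0.38n-3.74$\\
 & 5 & $32$ & $3n-21.4$\\ \hline
$T$, $n\le12$, $c=3.8$ & 1 & $7.6$ & $48.08-4n$\\
 & 2 & $15$ & $39-3n$\\
 & 3 & $23.8$ & $20.24-0.4n$\\ \hline
$T$, $n\ge13$, $c=3.95$ & 1 & $0.675(n-1)$ & $0.01625(n-1)$\\
 & 2 & $0.8n+5.5$ & $0.26n^2-9.3125n+83.4375$\\
 & 3 & $0.6n+16.9$ & $0.72n^2-25.05n+219.205$\\
 & 4 & $0.3n+31.25$ & $0.72n^2-26.485n+245.3125$\\
 & 5 & $0.1n+45.7$ & $0.37n^2-12.64n+109.39$\\
 & 6 & $60.7$ & $3.43n-41.825$\\
 & 7 & $76.4$ & $10.4n-130.1$\\
 & 8 & $93.95$ & $9.65n-119.4775$\\ \hline\hline
\end{tabular}
\end{table}

In the opposite direction,
\begin{equation}
t_N\le N-3\qquad(N\ge9). \label{upper}
\end{equation}
Otherwise $T-(n-2)$ would be positive definite, and all pivots of its
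Gaussian elimination would be positive. The first five pivots are
\begin{equation}
4,\qquad 7,\qquad \frac{4(23-n)}7,\qquad
r=\frac{482-25n-3n^2}{23-n},\qquad 4n+12-\frac{100(n-4)}{r}.
\end{equation}
The third is nonpositive for $n\ge23$, and the fourth is negative for
$10\le n\le22$. For $n=8$ and $n=9$ we have $r=6$ and $r=1$, respectively,
and the fifth is negative. Equations (\ref{large}) and (\ref{upper}) give
$\lambda_N=t_N$ and $d_N\ge3$ for $N\ge9$.

The bound (\ref{upper}) is sharp up to $O(1/N)$. To see this, let $n$ be
large, $c=2+400/n$ and $m=\lfloor n/40\rfloor$. Define $q_k$ by $Z_k=0$ for
$k\le m$, and set $q_k=\bar q_k$ for $k>m$. As $n\to\infty$ one finds in turn
$q_1=n-101+o(1)$, $q_2\sim18n/107$, $0<q_3=O(1)$ and $q_4\to100/3$. We claim
that $q_k>0$ and
\begin{equation}
e_k:=q_k-\bar q_k\le\frac8{k-1}-\frac{400}n\qquad(4\le k\le m).
\end{equation}
This holds at $k=4$, since $e_4\to4/3$. For $k\ge5$, the induction hypothesis
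gives $e_{k-1}\le8/(k-2)$. Using $(1-\eta)^{-1}\le1+2\eta$ for
$0\le\eta\le1/2$, we find
\begin{equation}
0<q_k=\frac{k(k+1)^2(n-k)}{(k-1)(n-k)-e_{k-1}}
\le\frac{k(k+1)^2}{k-1}+\frac{16k(k+1)^2}{(k-1)^2(k-2)(n-k)} .
\end{equation}
The first term on the right equals $\bar q_k+4/(k-1)-400/n$. The second is
less than $4/(k-1)$, because $k/(n-k)\le1/39$ and $(k+1)^2\le3(k-1)(k-2)$.
The claim follows, and it gives $e_m\le0$ for large $n$. For $k>m$, the
number $Z_k$ is then at least the expression (\ref{tail}), which is
nonnegative because $(c-2)k\ge10$. Hence $t_N\ge N-3-400/n$ for large $N$,
and $\lambda_N=N-3+O(1/N)$.

\subsection{Return to the full problem}

We can now finish the proof of Theorem 1. Starting from Eq.~(\ref{three}) and
using $d_n\le n/2$, the recursion (\ref{rec}) gives the first row of bounds
below. Equations (\ref{small}) and (\ref{upper}) give the second. Upper
bounds are rounded up at each step, and lower bounds are rounded down.
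\begin{equation}
\begin{array}{c|cccccccc}
N&3&4&5&6&7&8&9&10\\ \hline
\delta_N\le&\ 1.25\ &\ 1.70\ &\ 2.03\ &\ 2.28\ &\ 2.46\ &\ 2.60\ &\ 2.70\ &\ 2.88\\
d_N\ge&1.41&1.77&2.07&2.31&2.49&2.62&3&3
\end{array}
\end{equation}
By Eq.~(\ref{large}), the last entry in Eq.~(\ref{rec}) is at most
$\frac{33}{64}\times5.8<3$ for $10\le n\le13$, and at most
$\frac{129}{256}\times5.95<3$ for $n\ge14$. By induction $\delta_N<3\le d_N$
for all $N\ge9$. Thus $\nu_N>\lambda_N$ and $\nu_N>N-3$ for every $N\ge2$,
and Eqs.~(\ref{main}) and (\ref{asym}) follow.

It remains to check the negative eigenvalues. For distinct $i,j,l$, the gate
$U_{il}=(U_{ij}U_{jl})^2$ commutes with $U_{ij}$ and $U_{jl}$. Where
$U_{il}=-1$, these two gates anticommute. Therefore
\begin{equation}
U_{ij}+U_{jl}+\tfrac13U_{il}\ge
\min\big(-\tfrac53,\,-\sqrt2-\tfrac13\big)>-\tfrac74 .
\end{equation}
Averaging over all triples gives $W>-3/4$. On the other hand
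$\lambda_N\le S_{11}=N-1$, so $1-\gamma_\phi\ge1-1/N\ge3/4$ for $N\ge4$.
Hence $\beta_*=1-\gamma_\phi$, and Theorem 1 is proved.

\section{General networks}
\label{sec:general}

Each operator $1-U_{ij}$ is nonnegative. For arbitrary weights, Theorem 1
therefore gives
\begin{equation}
\gamma_\Phi\ge\gamma_W\ge\lambda_N\min_{i\ne j}p_{ij}. \label{minp}
\end{equation}
This improves the bound of Ref.~\cite{source} by the factor
$\lambda_N\ge\max(N/2,N-5)$, and equal weights show that no larger factor is
possible. It says nothing, however, if a link is missing. Theorem 2 covers
that case, and we now prove it.

\subsection{The minimum cut}

For the upper bound, take a minimizing set $\Omega$, of size $m$. Let $f$ be
the sum of the nonzero basis states supported in $\Omega$. A gate with
control in $\Omega$ and target outside moves $2^{m-1}$ of these states out of
the set, and every other gate fixes $f$. So
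$\langle f,(1-\phi)f\rangle=2^{m-1}\kappa$. The component of $f$ in $V_N$ has
squared norm $(2^m-1)(2^N-2^m)/(2^N-1)$. Hence
\begin{equation}
\gamma_\phi\le\frac{(2^N-1)\,\kappa}{2(2^m-1)(2^{N-m}-1)}
\le\frac{2^N-1}{2^N-2}\,\kappa .
\end{equation}

The lower bound rests on the East model, whose relevance to row additions
along a line was shown by Peres and Sly \cite{PeresSly}. On bits
$x_1,\dots,x_\ell$, with $x_0=1$, it is the operator
$L=\sum_jx_{j-1}(1-\sigma^x_j)$. Aldous and Diaconis \cite{AD} proved that
its gap is bounded from below uniformly in $\ell$. We obtain the explicit
bound $1/200$ by the method of Martinelli and Toninelli \cite{MT}.

Let $f$ be orthogonal to the constants. Put $\Pi_j=(1+\sigma_j^x)/2$,
$\Pi_{<j}=\Pi_1\cdots\Pi_{j-1}$ and $h_j=(1-\Pi_j)f$, so that
$\|f\|^2=\sum_j\|\Pi_{<j}h_j\|^2$. Let $z_1=z_2=0$ and
$z_j=(1-x_{j-1})(1-x_{j-2})$ for $j\ge3$. For such $j$,
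\begin{equation}
\|\Pi_{<j}z_jh_j\|^2\le\tfrac14\|\Pi_{<j-2}h_j\|^2
\le\tfrac14\sum_{i=j-2}^{j}\|\Pi_{<i}h_i\|^2 .
\end{equation}
Summing over $j$ and using the triangle inequality, we get
\begin{equation}
(1-\sqrt3/2)^2\|f\|^2\le\sum_j\|(1-z_j)h_j\|^2 .
\end{equation}
If $x_{j-2}=1$ and $x_{j-1}=0$, bit $j$ can be flipped by three allowed
flips, at $j-1$, $j$ and $j-1$. With $\epsilon_j=\|x_{j-1}h_j\|^2$ and
$\epsilon_0=0$, the Cauchy--Schwarz inequality gives
$\|(1-z_j)h_j\|^2\le\epsilon_j+3(\epsilon_{j-1}+\epsilon_j)$. Since
$\langle f,Lf\rangle=2\sum_j\epsilon_j$, the gap of $L$ is at least
$\frac27(1-\sqrt3/2)^2>1/200$.

Next let $\mathcal T$ be a spanning tree directed away from qubit $N$. We
claim that, in every representation,
\begin{equation}
\sum_{(i,j)\in\mathcal T}(1-U_{ij})\ge\frac{1-P}{200}. \label{tree}
\end{equation}
The left side is nonnegative and commutes with $P$, so it suffices to test it
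on vectors with $Pv=0$. By Eq.~(\ref{norms}), its expectation is at least
that of
\begin{equation}
\sum_{(N,j)\in\mathcal T}2\xi_j+
\sum_{(i,j)\in\mathcal T,\ i\ne N}\xi_j(1-\sigma_i^x) \label{dual}
\end{equation}
in the function $\xi\mapsto\|v_\xi\|$, which vanishes at $\xi=0$. Order the
vertices so that parents precede children. A move changes $\xi_i$ only if a
later vertex is occupied, so the last vertex $l$ with $\xi_l=1$ is conserved.
In the sector with given $l$, discard all terms of Eq.~(\ref{dual}) except
those on the path from $N$ to $l$. What remains is the Hadamard transform of
$L$ on that path. The transform of the constant function is supported on the
zero string, whereas here $\xi_l=1$. This proves Eq.~(\ref{tree}).

Edmonds' theorem \cite{Edmonds} states that a directed multigraph contains
$M$ arc-disjoint spanning trees directed away from a given root, provided
every nonempty set of vertices that avoids the root is entered by at least
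$M$ arcs. For rational weights we clear denominators and sum
Eq.~(\ref{tree}) over these trees. This gives
\begin{equation}
\sum_{i\ne j}p_{ij}(1-U_{ij})\ge\frac{\kappa}{200}\,(1-P),
\end{equation}
and real weights follow by continuity. Reversing all links leaves $\kappa$
unchanged, so the same inequality holds with $Q$ in place of $P$. By (a) and
(c), $P+Q\le1+1/\sqrt2$ in every nontrivial irreducible representation.
Therefore $\gamma_W\ge(1-1/\sqrt2)\,\kappa/400\ge\kappa/1400$, which
completes Eq.~(\ref{cut}).

Finally, let $v$ be a unit eigenvector with eigenvalue $\beta$ in a
nontrivial irreducible representation of dimension $D$. For $N\ge3$ every
gate is a commutator, so $D\ge2$. By Schur's lemma, the noninvariant part of
$v\otimes\bar v$ has squared norm $1-1/D\ge1/2$. Using this vector as a trial
state, we find
\begin{equation}
\frac{\gamma_W}2\le1-\sum_{i\ne j}p_{ij}\langle v,U_{ij}v\rangle^2
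\le1-\beta^2\le2(1-|\beta|).
\end{equation}
Thus $1-\beta_*\ge\gamma_W/4$, and Theorem 2 is proved.

\subsection{Comparison with the published fits}

For the fully connected network with equal weights, Ref.~\cite{source} fitted
$\gamma_\phi\simeq0.704/N+0.030/N^2$. Equation~(\ref{asym}) shows that the
asymptotic coefficients are $1$ and $-2$. The difference is a finite-size
effect: at $N=10$, for instance, Theorem 1 confines $N\gamma_\phi$ to the
interval $[5/9,7/9]$.

For the circle with equal weights, $\kappa=1/N$, whether the links act in one
direction or in both. By Theorem 2 the gap is of order $1/N$, as on the
complete graph. The fitted law $N^{-3/2}$ cannot persist for large $N$.

Reference~\cite{source} also considered a complete graph with one dominant
link, all others having probability $p=N^{-3}[1+O(1/N)]$, and fitted the
leading term $0.629/N^2$. Here $\kappa\le(N-1)p$, so Eqs.~(\ref{minp}) and
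(\ref{cut}) give $\gamma_\Phi=N^{-2}[1+O(1/N)]$. The exponent is confirmed,
and the coefficient is again $1$.

\section{Conclusions}
\label{sec:concl}

We have determined the relaxation rate of the fully connected CNOT network
with equal weights, for every size. The slowest mode of the entire CNOT group
is already present in the action of the gates on bit strings. For these
weights this proves the reduction assumed in Ref.~\cite{source}, and extends
it to any number of copies of the network. The relaxation time is
$1/\gamma_\Phi=N+2+O(1/N)$ gates.

For general weights we have proved the reduction up to a universal factor,
and have shown that the rate is set by the weakest directed cut. The constant
$1/1400$ has not been optimized. Exact equality of the gaps is reported to
fail on some incomplete graphs \cite{source}, and it remains open for which
unequal weights it holds.

\end{document}
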